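\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newcommand\ggnp{\vec G(n,p)}
\newcommand\ggnm{\vec G(n,m)}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Var{\operatorname{Var}}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\tO{\widetilde O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\notto{\mathrel{\not\to}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[The three critical probabilities]
{The three critical probabilities for paths in random orientations of $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of $G(n,p)$ independent random directions, and fix three
vertices $s,a,b$. We prove that for every large $n$ the covariance of the
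events $\{a\to s\}$ and $\{s\to b\}$ has exactly three zeros in $0<p\le1$.
All three are simple, and they lie near $0.3617/n$, near $7.512/n$ and
exponentially close to, but below, $1/2$. This confirms conjectures of Alm,
Janson and Linusson for large $n$.

For $G(n,m)$ the same authors conjectured a single change of sign. We show
that there are at least three when $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ggnp$ be the directed graph obtained from $G(n,p)$ by tossing a fair
coin for the direction of each edge, and define $\ggnm$ in the same way from
$G(n,m)$. We write $u\to v$ if there is a directed path from $u$ to $v$. For
distinct vertices $s,a,b$, put $A:=\{a\to s\}$ and $B:=\{s\to b\}$. Our
subject is the sign of
\[
\Gamma=\Gamma_n(p):=\P(A\cap B)-\P(A)\P(B),
\]
where the probabilities refer to both the graph and its orientation.

Alm, Janson and Linusson \cite{AJL1} proved that, for fixed $p$ and large
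$n$, the covariance is negative if $0<p<1/2$ and positive if $p>1/2$. Their
computations led them to conjecture that for $n\ge27$ it changes sign three
times: at about $0.36/n$, at about $7.5/n$, and just below $1/2$. In
\cite{AJL2} they found the asymptotics of $\Gamma$ for $p=2c/n$ with $c<1$
fixed. This located the first change of sign and showed that there are at
least three. As far as we know, nothing further has been proved. Open
problem 1.3 of \cite{AJL2} asks for the second critical probability, for the
sign when $p$ is of order $(\log n)/n$, and for a proof that large $n$ has
only three critical probabilities.

We answer these three questions by treating all $p\in(0,1]$. The results are
stated in Section~\ref{S:main}. They establish Conjectures 6.1--6.5 of
\cite{AJL1} for all sufficiently large $n$. We do not obtain the conjectured
thresholds for $n$, such as $n\ge27$. Section~\ref{S:lemmas} contains
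estimates for the set of vertices reachable from a given vertex, and
Section~\ref{S:proofs} contains the proofs for $\ggnp$. In
Section~\ref{S:gnm} we disprove Conjecture 7.2 of \cite{AJL1}, according to
which the covariance in $\ggnm$ changes sign only once.

\medskip
The problem goes back to Alm and Linusson \cite{AL}, who treated the complete
graph; a version with four vertices is studied in \cite{LL}. We use
McDiarmid's observation \cite{McD} that reachability from a vertex has the
same law as in undirected percolation, and the division of reachable sets into
small and giant ones, as in Karp \cite{Karp}. Near $p=2/n$ we use a
quantitative form of Harris' inequality due to De, Nadimpalli and Servedio
\cite{DNS}, which is in the spirit of Talagrand \cite{Tal}. Related
fluctuations, of the giant strong component of a random digraph, were
determined by Pittel and Poole \cite{PP}; we do not use their results.

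\section{Main Theorems}\label{S:main}

Throughout,
\[
x:=p/2,\qquad y:=1-x,\qquad q:=1-p,\qquad z:=x/y,\qquad c:=nx .
\]
Note that $q/y=1-z$ and $q/y^2=1-z^2$. We write $\tO(f)$ for
$O(f\log^Cn)$ with $C$ a constant. All estimates are for $n\to\infty$,
uniformly in the stated range of $p$.

For $c>1$, let $\xi\in(0,1)$ solve $\xi=e^{-c(1-\xi)}$, and put
$\rho:=1-\xi$ and $d:=c\xi$. Then $d<1$ and $de^{-d}=ce^{-c}$. Define
\begin{align*}
\Lambda_-(c)&:=1-(2-c)(1-c)^3, && 0<c<1,\\
\Lambda_+(c)&:=\frac1{(1-d)^2}\Bigl(\frac{1+d^2}{1-d\xi}+\frac2\rho\Bigr)-c,
&& c>1.
\end{align*}
The function $\Lambda_-$ has positive derivative and a unique zero
$c_1\approx0.180827$. Since $\xi$ and $d$ decrease with $c$, we have
$\Lambda_+'\le-1$. Moreover, $\Lambda_+$ goes from $+\infty$ to $-\infty$,
so it has a unique zero $c_2$. Numerically, $c_2\approx3.756$.

\begin{theorem}\label{T:main}
For all sufficiently large $n$, the polynomial $\Gamma_n(p)$ has exactly three
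zeros $p_1<p_2<p_3$ in $(0,1]$, and they are simple. It is negative on
$(0,p_1)\cup(p_2,p_3)$ and positive on $(p_1,p_2)\cup(p_3,1]$. Furthermore,
\[
p_1=\frac{2c_1}n+\tO(n^{-2}),\qquad
p_2=\frac{2c_2}n+\tO(n^{-2}),\qquad
p_3=\frac12-\Bigl(\frac{27}{64}+o(1)\Bigr)\Bigl(\frac89\Bigr)^n.
\]
\end{theorem}

This rests on the following description of the covariance in four ranges.

\begin{theorem}\label{T:ranges}
Let $\eta:=\log^{-2}n$.
\begin{enumerate}
\item[(i)] If $0<c\le1-\eta$, then
$\displaystyle\Gamma=\frac{c^3}{n^3}
\Bigl(\frac{\Lambda_-(c)}{(1-c)^5}+\tO(1/n)\Bigr)$.
\item[(ii)] If $|c-1|\le\eta$ and $n$ is large, then $\Gamma>0$.
\item[(iii)] If $1+\eta\le c\le\log^2n$, then
$\displaystyle\Gamma=\frac{c\,\xi^2\rho^4}{n}\bigl(\Lambda_+(c)+\tO(1/n)\bigr)$.
\item[(iv)] If $c\ge\log^2n$, then
$\Gamma=(2p-1)y^{2n-3}+q^{n-1}+O(n^3y^{3n})$.
\end{enumerate}
\end{theorem}

For fixed $c<1$, the formula in (i) is due to \cite{AJL2}; our proof is
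different. For fixed $p$, the first term in (iv) is the one found in
\cite{AJL1}.

Informally, the second zero arises as follows. For large $c$, (iii) gives
$n\Gamma\approx(3c-c^2)e^{-2c}$. The term $3c$ is the gain, explained in
\cite{AJL1}, from one pair of vertices serving both $\{a\notto s\}$ and
$\{s\notto b\}$. The term $-c^2$ appears because $s$ is isolated with
probability $q^{n-1}\approx y^{2n-2}(1-c^2/n)$, slightly less often than if
its in-degree and out-degree were independent.

Next, the relative covariance lies above its limit in
\cite[Theorem 2.1]{AJL1}.

\begin{theorem}\label{T:rel}
For all sufficiently large $n$ and all $p\in(0,1]$,
\[
\frac{\Gamma_n(p)}{\P(a\notto s,\ s\notto b)}>\frac{2p-1}3 .
\]
\end{theorem}

\begin{theorem}\label{T:gnm}
For all sufficiently large $n$ there are integers $m_1\sim n/10$,
$m_2\sim3n/4$, $m_3\sim4n$ and $m_4=\binom n2$ such that the covariance of $A$
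and $B$ in $\vec G(n,m_i)$ is negative for $i=1,3$ and positive for $i=2,4$.
\end{theorem}

\section{Four lemmas}\label{S:lemmas}

For $0\le\theta\le x^2$, let $\vec G_\theta(r)$ be the random digraph on $r$
vertices in which, independently for each pair, both arcs are present with
probability $\theta$, a specified one is present alone with probability
$x-\theta$, and neither is present with probability $q+\theta$. Thus
$\vec G_0(n)=\ggnp$, while the arcs of $\vec G_{x^2}(n)$ are independent. A
subscript $r$ on $\P$ or $\E$ gives the number of vertices. The value $x=c/n$
does not change with $r$, and $\theta=0$ unless we say otherwise.

Let $X_v:=\{w:v\to w\}$ and $Y_v:=\{w:w\to v\}$ be the \emph{out-cluster} and
\emph{in-cluster} of $v$; both contain $v$. For a set $J$, let $X_J$ and $Y_J$
be the corresponding unions. A search for $X_v$ examines each pair in at most
one direction, so the law of $X_v$ does not depend on $\theta$ \cite{McD}. By
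reversal, $Y_v$ has the same law. Given $X_v$ and the arcs inside it, the graph
on the other vertices is unconditioned. If $\theta=0$, the arcs from these
vertices into $X_v$ are present independently with probability $z$. The same
holds for $Y_v$ with the directions reversed.

Let $w_k:=\P_k(|X_v|=k)$. As in \cite[Section 5]{AJL1},
\begin{equation}\label{pi}
\pi_r(k):=\P_r(|X_v|=k)=\binom{r-1}{k-1}w_k\,y^{k(r-k)},
\quad\text{so}\quad
\frac{\pi_{r-1}(k)}{\pi_r(k)}=\frac{r-k}{r-1}\,y^{-k}.
\end{equation}
We also put $\lambda:=-\log y$, so that $x\le\lambda\le z$.

\begin{lemma}\label{L:tail}
Let $0<\gamma\le1/4$, $x\le\gamma/2$ and $2/\gamma\le k\le r$.
\begin{enumerate}
\item[(a)] If $rx\le1-\gamma$, or if $rx\le1+\gamma$ and $kx\ge10\gamma$, then
$\pi_r(k)\le e^{-\gamma^2k/8}$.
\item[(b)] If $rx\ge1+\gamma$ and $(r-k)x\ge1-\gamma/5$, then
$\pi_r(k)\le\exp\bigl(-\gamma^2(k-1)/(50r^2x^2)\bigr)$.
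\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ reaches all vertices, each of the others has an incoming arc. Taking
$\theta=x^2$, we get $w_k\le(1-y^k)^{k-1}$. Hence $\pi_r(k)$ is at most the
probability that a $\operatorname{Bin}(r-1,1-y^k)$ variable equals $k-1$. Let
$\nu$ be the mean of this variable. The Chernoff bounds
\cite[Theorem 2.1]{JLR} give
\[
\pi_r(k)\le\exp\Bigl(-\frac{(k-1-\nu)^2}{2\max(k-1,\nu)}\Bigr).
\]

For (a) it suffices to show that $\nu\le(1-\gamma)k$. In the first case
$\nu\le rxk$. In the second, $1-y^k\le k\lambda/(1+k\lambda/2)$ gives
\[
\nu\le\frac{(1+\gamma)k}{(1-\gamma/2)(1+5\gamma)}\le(1-\gamma)k .
\]

For (b), let $u:=kx\le rx-1+\gamma/5$. Since $u+e^{-u/2}$ is increasing,
\[
\frac u{1-e^{-u}}\le u+e^{-u/2}\le rx-1+\frac\gamma5+e^{-\gamma/2}
\le rx-\frac\gamma5 .
\]
As $\nu+1\ge r(1-e^{-u})$, it follows that
$k-1\le(1-\gamma/(5rx))\nu$, and (b) follows.
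\end{proof}

We call the ranges of $c$ in Theorem~\ref{T:ranges} ranges (i)--(iv). Let
$L:=\lceil\log^{12}n\rceil$, and let $\eps_n$ denote any quantity of size
$\exp(-\Omega(\log^4n))$. In range (i), for $r\le n$,
\begin{equation}\label{subtail}
\P_r(|X_v|>L)\le c\,\eps_n .
\end{equation}
For $c\ge1/10$ this follows from Lemma~\ref{L:tail}(a). For $c<1/10$ it follows
from Cayley's formula, which gives $w_k\le k^{k-2}x^{k-1}$ and
$\pi_r(k)=O((ec)^{k-1})$. In range (iii), for $r=n+\tO(1)$,
\begin{equation}\label{dual}
\P_r(v\notto w,\ |X_v|>L,\ |Y_w|>L)\le\eps_n .
\end{equation}
Indeed, by Lemma~\ref{L:tail}(b) with $\gamma=\eta/2$, we may assume that
$(r-|X_v|)x<1-\eta/10$. Then $Y_w$ is an in-cluster in the complement of $X_v$,
and Lemma~\ref{L:tail}(a) applies.

Let $\cT$ be a Galton--Watson tree with Poisson$(c)$ offspring, let
$T:=|\cT|$, and let $\cT_j$ be a forest of $j$ independent copies of $\cT$. We
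write $h(w)$ for the depth of a vertex $w$ in a rooted tree. We have
\[
\P(T=k)=e^{-ck}(ck)^{k-1}/k!\le(ce^{1-c})^k/c.
\]
Thus the event $L<T<\infty$ contributes at most $c\,\eps_n$, in ranges (i) and
(iii), to the expectation of any quantity bounded by a fixed power of $T$. We
discard such contributions without comment. In range (iii) we have
$\xi\ge e^{-\log^2n}$, both $1/\rho$ and $1/(1-d)$ are $\tO(1)$, and
\begin{equation}\label{gw}
\P(T<\infty)=\xi,\quad \P(2\le T<\infty)\le c\xi^2,\quad
\E\bigl[\#\{w:h(w)=h\};\,T<\infty\bigr]=\xi d^h.
\end{equation}

\begin{lemma}\label{L:tree}
Let $c\le\log^2n$, $r=n+\tO(1)$ and $|J|=j\le k\le L^2$. For every rooted
forest $F$ with $j$ roots and $k$ vertices, the probability that $X_J$ induces
a copy of $F$, rooted at $J$ and directed away from $J$, is
$(1+\tO(1/n))\P(\cT_j\cong F)$. For $i=1,2$, the probability that $|X_J|=k$
and that $X_J$ induces at least $k-j+i$ arcs is $\tO(n^{-i})\P(|\cT_j|=k)$.
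\end{lemma}

\begin{proof}
Fix a labelling of the non-root vertices of $F$. Summed over the possible
vertex sets, this labelled forest has probability
\[
\binom{r-j}{k-j}x^{k-j}q^{\binom k2-(k-j)}y^{k(r-k)}
=\bigl(1+\tO(1/n)\bigr)\frac{c^{k-j}e^{-ck}}{(k-j)!}.
\]
The last fraction is its probability under $\cT_j$ with the non-root vertices
labelled at random. In general $X_J$ is spanned by such a forest, and in a
union bound each further arc costs a factor at most $k^2x$.
\end{proof}

We call the arcs beyond $k-j$ \emph{surplus} arcs. By \eqref{pi} and
Lemma~\ref{L:tree}, for $c\le\log^2n$, $r=n+\tO(1)$ and $k,l\le L$,
\begin{equation}\label{diff}
\pi_{r-k}(l)-\pi_r(l)=\frac kn\,\P(T=l)\bigl((c-1)l+1+\tO(1/n)\bigr).
\end{equation}

\begin{lemma}\label{L:second}
Let $1/2\le c\le2$ and $r_0:=\lfloor1/\lambda\rfloor$. Then
$\E_r|X_v|^2\le2r$ for $r\le r_0$, and
$\E_r[\,|X_v|^2;\ r-|X_v|\ge r_0]=O(n)$ for $r\le n$.
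\end{lemma}

\begin{proof}
By \eqref{pi} and $\sum_k\pi_{r-1}(k)=1$, we have
$\E_r[(r-|X_v|)e^{\lambda|X_v|}]=r-1$. (This is a Wald identity familiar from
epidemic models \cite{Ball}.) If $r\le r_0$, then
$(r-k)e^{\lambda k}\le(r-k)e^{k/r}\le r-k^2/(2r)$, which gives the first claim.

Now let $r\ge r_0+k$. If $k>n^{3/4}$, Lemma~\ref{L:tail}(b) with
$\gamma=n^{-1/4}/4$ gives $\pi_r(k)\le\exp(-\Omega(n^{1/4}))$. If
$k\le n^{3/4}$, write
\[
\frac{\pi_r(k)}{\pi_{r_0}(k)}=\prod_{i=r_0}^{r-1}\frac{i}{i-k+1}\,e^{-\lambda k}.
\]
The factors with $i\ge r_0+k$ are at most $1$, since then $i-k+1>1/\lambda$.
The first $k$ factors have product
\[
e^{-\lambda k^2}\prod_{i=0}^{k-1}\frac{r_0+i}{r_0-i}
\le\exp\bigl(k^2/r_0-\lambda k^2+O(k^4/n^3)\bigr)=O(1).
\]
So the second claim follows from the first, applied with $r=r_0$.
\end{proof}

Let $\beta_r(j)$ be the probability, with $r$ vertices, that $s$ reaches none
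of $j$ given other vertices, and let $\beta_r:=\beta_r(1)$. Thus
$\beta_n=\P(A^c)=\P(B^c)$.

\begin{lemma}\label{L:beta}
In range (iii), let $r=n+\tO(1)$, $1\le j\le L$ and $\mu:=2\rho^2d/(1-d)$. Then
\begin{align}
\beta_r(j)&=\xi+\rho\xi^j+\tO(\xi/n),\label{b1}\\
\beta_{r-1}-\beta_r&=\mu/n+\tO(\xi/n^2),\label{b2}\\
\E_r(1-z)^{j|X_v|}&=\xi+\rho\xi^j+\tO(1/n),\label{b3}\\
\E_{r-1}(1-z)^{|X_v|}&=\beta_r-c^2\rho^2\xi/n+\tO(\xi/n^2).\label{b4}
\end{align}
\end{lemma}

\begin{proof}
Let $J$ be the set of $j$ given vertices. If $X_s\cap J=\emptyset$, then by
\eqref{dual} either $|X_s|\le L$ or $|Y_J|\le L^2$, except with probability
$\eps_n$. By Lemma~\ref{L:tree}, these two cases and their intersection have
probabilities $\xi$, $\xi^j$ and $\xi^{j+1}$, up to $\tO(\xi/n)$. This proves
\eqref{b1}.

For $j=1$, the same argument with the cutoff $L$ on both sides gives
\[
\beta_r=\sum_{k\le L}\pi_r(k)\frac{r-k}{r-1}
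\Bigl(2-\sum_{l\le L}\pi_{r-k}(l)\Bigr)+O(\eps_n).
\]
Replace $r$ by $r-1$. The factor $(r-k)/(r-1)$ changes by $\tO(n^{-2})$. By
\eqref{gw},
\[
\kappa:=\E[(c-1)T+1;\,T<\infty]=\frac{(c-1)\xi}{1-d}+\xi=\frac{d\rho}{1-d}.
\]
So, by \eqref{diff}, the total change is
$(\kappa(2-\xi)-\xi\kappa)/n+\tO(\xi/n^2)$, which is \eqref{b2}.

Finally, $\beta_{r+j}(j)=\E_r\,y^{j|X_v|}$ and $1-z=y(1-z^2)$, where
$nz^2=\tO(1/n)$. This gives \eqref{b3}, and also
\[
\E_{r-1}(1-z)^{|X_v|}
=\beta_r-\bigl(1+\tO(1/n)\bigr)z^2\,\E_{r-1}\bigl[|X_v|y^{|X_v|}\bigr].
\]
The last expectation equals
\[
\E_r[\,|X_s|;\,s\notto b]=\beta_r+(r-2)(\beta_r(1)-\beta_r(2))
=n\rho^2\xi+\tO(\xi)
\]
by \eqref{b1}, and \eqref{b4} follows.
\end{proof}

\section{Proofs}\label{S:proofs}

We often use $\Gamma=\Cov(A^c,B^c)$. We also use Markov's inequality for
polynomials: if a polynomial of degree at most $D$ is bounded in absolute value
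by $K$ on an interval of length $\ell$, then its derivative is bounded there by
$2D^2K/\ell$.

\begin{proof}[Proof of Theorem~\ref{T:ranges}(i)]
Put $\chi:=1/(1-c)=\tO(1)$ and $H:=\sum_{w\in\cT}h(w)$. The expected number of
vertices at depth $h$ is $c^h$. Seen from such a vertex, $\cT$ is a path with
$h+1$ vertices, each carrying an independent copy of $\cT$. Hence
$\E[T\cdot\#\{w:h(w)=h\}]=(h+1)c^h\chi$, and
\begin{equation}\label{moments}
\E T=\chi,\qquad \E T^2=\chi^3,\qquad \E H=c\chi^2,\qquad \E TH=2c\chi^4.
\end{equation}

Delete $s$, and let $X:=X_a$ and $Y:=Y_b$ in the remaining graph. Given this
graph, $A^c$ has probability $y^{|X|}$, $B^c$ has probability $y^{|Y|}$, and
$A^c\cap B^c$ has probability $y^{|X|+|Y|}(1-z^2)^{|X\cap Y|}$. With
$f(k):=(y-y^k)/x=(k-1)(1+O(kx))$, we obtain
\begin{equation}\label{remove}
\Gamma=x^2\Cov\bigl(f(|X|),f(|Y|)\bigr)
-\E\Bigl[y^{|X|+|Y|}\bigl(1-(1-z^2)^{|X\cap Y|}\bigr)\Bigr].
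\end{equation}
By \eqref{subtail}, we may discard clusters larger than $L$. Given the
isomorphism type of $X$, the vertex $b$ is uniformly distributed among the
$n-2$ vertices other than $a$. Since $\P(T\ge2)\le c$, Lemma~\ref{L:tree} shows
that $b\in X$ has probability $\tO(c/n)$. The part of this event on which $X$
is not a tree has probability $\tO(c/n^2)$.

If $b\notin X$, then $X\cap Y=\emptyset$. If $X$ is a tree containing $b$, then
$X\cap Y$ is the path from $a$ to $b$, with $h(b)+1$ vertices. So the
expectation in \eqref{remove} is
\begin{equation}\label{neg}
\frac{x^2}n\Bigl(\sum_{h\ge1}(h+1)c^h+\tO(c/n)\Bigr)
=\frac{x^2}n\bigl(c(2-c)\chi^2+\tO(c/n)\bigr).
\end{equation}

Let $\phi_r:=\E_rf(|Y_b|)$. The covariance in \eqref{remove} equals
\[
\E\bigl[f(|X|)(\phi_{n-1-|X|}-\phi_{n-1});\,b\notin X\bigr]
+\E\bigl[f(|X|)(f(|Y|)-\phi_{n-1});\,b\in X\bigr].
\]
By \eqref{diff} and \eqref{moments}, for $k\le L$,
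\[
\phi_{n-1-k}-\phi_{n-1}
=\frac kn\E[(T-1)((c-1)T+1)]+\tO(n^{-2})=-\frac{kc\chi^2}n+\tO(n^{-2}).
\]
As $f(1)=0$, the first term is $-c\chi^2\,\E[T(T-1)]/n+\tO(c/n^2)$.

In the second term we may replace $f(k)$ by $k-1$ and $\phi_{n-1}$ by $\chi-1$,
and assume that $X$ is a tree, at a cost of $\tO(c/n^2)$. Suppose that
$|X|=k\le L$ and $h(b)=h$. A vertex outside $X$ belongs to $Y$ exactly when its
out-cluster in the complement of $X$ sends an arc to the path from $a$ to $b$.
The conditional mean of $|Y|$ is therefore
\[
h+1+(n-1-k)\,\E_{n-1-k}\bigl[1-(1-z)^{(h+1)|X_v|}\bigr]=(h+1)\chi+\tO(1/n),
\]
where we used $1+c\chi=\chi$. So the second term is
$\chi\,\E[(T-1)H]/n+\tO(c/n^2)$. By \eqref{moments}, the two terms add up to
$c\chi^5/n+\tO(c/n^2)$. Together with \eqref{remove} and \eqref{neg}, this
proves (i).
\end{proof}

For (ii) we compare with independent arcs. Let $\tau:=\P(A)=\P(B)$, which does
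not depend on $\theta$, and let $\Gamma^*$ be the covariance of $A$ and $B$ in
$\vec G_{x^2}(n)$. Note that $\tau\ge x$.

\begin{lemma}\label{L:compare}
If $1/2\le c\le2$, then
$0\le\Gamma^*-\Gamma=O\bigl((\tau^2+\Gamma^*)/n\bigr)$.
\end{lemma}

\begin{proof}
In this proof all probabilities refer to $\vec G_\theta$. Let
$P(\theta):=\P(A\cap B)$ and $S:=X_s\cap Y_s$. We first show that
\begin{equation}\label{interp}
(q+\theta)P'(\theta)=K(\theta):=
\E\bigl[\,|S|\,|X_a\cap Y_b|;\ A^c\cap B^c\bigr].
\end{equation}
The derivative is the sum, over the pairs $\{u,v\}$, of the expected mixed
second difference of $1_A1_B$ in the two arc indicators
$\omega_{uv},\omega_{vu}$. Fix all other pairs. Let $A_0$ indicate that $A$
holds when $\{u,v\}$ is empty, and let $A_{uv}$ indicate that in this graph $A$
fails, $a\to u$ and $v\to s$. At most one of $A_0,A_{uv},A_{vu}$ is nonzero,
and
\[
1_A=A_0+\omega_{uv}A_{uv}+\omega_{vu}A_{vu}.
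\]
With the same notation for $B$, the mixed difference is
$A_{uv}B_{vu}+A_{vu}B_{uv}$. Now $A_{uv}B_{vu}=1$ means that, with $\{u,v\}$
empty, $A^c\cap B^c$ holds, $v\in S$ and $u\in X_a\cap Y_b$. Conversely, these
three conditions force $u\ne v$ and force the pair to be empty, which has
probability $q+\theta$. This proves \eqref{interp}. In particular,
\begin{equation}\label{interp2}
P(\theta)\le\tau^2+\Gamma^*\qquad\text{and}\qquad
0\le\Gamma^*-\Gamma\le\frac{x^2}q\max_\theta K(\theta).
\end{equation}

Let $R$ be the complement of $X_s\cup Y_s$, and let
$\Pi(r):=\E_r[\,|X_u||Y_u|\,]$, an increasing function of $r$. On
$A^c\cap B^c$, every walk from $a$ to $b$ stays in $R$. Given $X_s$ and $Y_s$,
the graph on $R$ is unconditioned. Summing over all choices of $a$ and $b$, we
get
\[
(n-1)(n-2)K(\theta)\le\E\bigl[\,|S|\,|R|\,\Pi(|R|)\bigr].
\]
By Lemma~\ref{L:second} and the Cauchy--Schwarz inequality, $\Pi(r)\le2r$ for
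$r\le r_0$. Hence, for a fixed $v\ne s$,
\begin{equation}\label{Kbound}
(n-2)K(\theta)\le\Pi(n)+2n^2\,\P(v\in S)+n\,\Pi(n)\,\P(v\in S,\ |R|>r_0).
\end{equation}
Let $X'$ and $Y'$ be the out-cluster and in-cluster of $s$ with $v$ deleted.
The event $v\in S$ requires an arc from $X'$ to $v$ and an arc from $v$ to
$Y'$. Since $\theta\le x^2$, its conditional probability is at most
$x^2|X'||Y'|$. Thus $\P(v\in S)\le x^2\Pi(n)$. If also $|R|>r_0$, then
$n-1-|X'|$ and $n-1-|Y'|$ are both at least $r_0$. So Lemma~\ref{L:second} and
Cauchy--Schwarz give $\P(v\in S,\,|R|>r_0)=O(1/n)$. By \eqref{Kbound},
$K(\theta)=O(\Pi(n)/n)$. Finally,
\[
\Pi(n)\le1+2n\tau+n^2P(\theta)+n\,\P(v\in S),
\]
and the last term is $o(\Pi(n))$. Since $n\tau\ge1/2$, we obtain
$\Pi(n)=O(n^2(\tau^2+\Gamma^*))$. The lemma follows from \eqref{interp2}.
\end{proof}

\begin{lemma}\label{L:lower}
If $|c-1|\le\eta$, then $\Gamma^*=\Omega(\tau^2n^{-1}\log^2n)$.
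\end{lemma}

\begin{proof}
We work in $\vec G_{x^2}(n)$, where $A$ and $B$ are increasing events on a
product space. Let $I_e(A)$ be the probability that the arc $e$ is pivotal for
$A$, and put
\[
W_1:=xy\sum_eI_e(A)I_e(B).
\]

The first step is a form of the inequality of \cite{DNS}, and we include the
short argument. Let $\omega^t$ be obtained from the arc configuration $\omega$
by resampling each coordinate with probability $1-t$. Put
$\Phi(t):=\Cov(1_A(\omega),1_B(\omega^t))$. The Fourier--Walsh expansion gives
$\Phi(t)=\sum_{k\ge1}W_kt^k$, with $W_1$ as above and $\sum_k|W_k|\le1$. It also
gives
\[
\Phi'(t)=xy\sum_e\P(e\text{ is pivotal for $A$ in $\omega$ and for $B$ in }
\omega^t)\ge0 .
\]
Hence $0\le\Phi\le\Gamma^*$ on $[0,1]$. Truncate $\Phi$ at degree
$D:=\lceil4\log_2n\rceil$ and apply Markov's inequality on $[0,1/2]$. This
yields
\begin{equation}\label{dns}
W_1\le4D^2(\Gamma^*+n^{-4}).
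\end{equation}

Now let $u,v\notin\{a,b,s\}$ be distinct. Conditioning on $X_a$, we find
\begin{align*}
I_{uv}(B)=I_{uv}(A)&\ge\P(a\to u,\ v\to s,\ a\notto s)\\
&\ge\frac1{n^2}\sum_{k<n}\pi_n(k)(k-1)\frac{n-k}{n-1}
\bigl(\E_{n-k}|Y_s|-1\bigr).
\end{align*}
We have $\sum_k(k-1)\pi_n(k)=(n-1)\tau$. By Lemma~\ref{L:tail}(a) with
$\gamma=\eta$, the terms with $k>20\eta n$ contribute $o(1)$ to this sum. For
the other terms, $n-k\ge r_1:=\lceil(1-20\eta)n\rceil$, and
$18\eta\le1-r_1x\le21\eta$. By \eqref{subtail} and Lemma~\ref{L:tree}, used
with $r_1$ in place of $n$,
\[
\E_{n-k}|Y_s|\ge\E_{r_1}|Y_s|\sim(1-r_1x)^{-1}.
\]
Thus $I_{uv}(A)=\Omega(\tau/(\eta n))$ and $W_1=\Omega(\tau^2n^{-1}\log^4n)$.
Since $\tau\ge x$, the term $n^{-4}$ in \eqref{dns} is negligible, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ranges}(ii)]
By Lemmas~\ref{L:compare} and~\ref{L:lower},
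$\Gamma=(1-O(\log^{-2}n))\Gamma^*>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ranges}(iii)]
Let
\[
\cE_1:=A^c\cap\{|X_a|\le L\},\qquad \cE_2:=A^c\cap\{|Y_s|\le L\},\qquad
\cE_3:=\cE_1\cap\cE_2 .
\]
By \eqref{dual},
\begin{equation}\label{split}
\Gamma=D_1+D_2-D_3+O(\eps_n),\qquad D_i:=\E[\,1_{B^c}-\beta_n;\ \cE_i].
\end{equation}
To compute $D_i$ we reveal $X:=X_a$ if $i\ne2$, and $Y:=Y_s$ if $i\ne1$,
together with the arcs inside each of them. A cluster that is not revealed is
taken to be empty. Let $k:=|X|$ and $l:=|Y|$, and let $U$ be the complement of
$X\cup Y$. Let $S$ consist of $s$ and the vertices of $Y$ reachable from $s$.

A \emph{configuration} is the pair of rooted isomorphism types of $X$ and $Y$.
Given the configuration, $b$ is uniformly distributed among the $n-2$ vertices
other than $a$ and $s$. Let $\delta$ be the conditional probability of $B^c$
given the configuration, minus $\beta_n$. Put
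\[
g(h):=\rho\xi(\xi^h-1).
\]
By \eqref{b1}, $\beta_n=1-\rho^2+\tO(1/n)$ and
$\xi+\rho\xi^{h+1}=\beta_n+g(h)+\tO(1/n)$. We find the conditional probability
of $B^c$ for each position of $b$, using that no arc leaves $X$ or enters $Y$.

\smallskip
\emph{Case $b\in U$.} If $i=1$, the probability is $\beta_{n-k}$, which is
$\beta_n+k\mu/n+\tO(\xi/n^2)$ by \eqref{b2}. If $i\ne1$, a path from $s$ to $b$
runs first in $S$ and then in $U$. The probability is then
$\E_{n-k-l}(1-z)^{|S||Y_b|}$. By \eqref{b3}, this is
$\beta_n+g(|S|-1)+\tO(1/n)$. When $S=\{s\}$, \eqref{b2} and \eqref{b4} give the
more precise value
\[
\beta_n+\bigl((k+l-1)\mu-c^2\rho^2\xi\bigr)/n+\tO(\xi/n^2).
\]

\emph{Case $b\in X$, where $X$ is a tree and $S=\{s\}$.} Now $B$ holds exactly
when the out-cluster of $s$ in $U\cup\{s\}$ sends an arc to one of the $h(b)+1$
vertices on the path from $a$ to $b$. For $i=3$, the arcs from $s$ to $U$ have
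probability $z$ rather than $x$; this changes any probability by at most
$n(z-x)=\tO(1/n)$. By \eqref{b3}, the probability of $B^c$ is
$\beta_n+g(h(b))+\tO(1/n)$.

\smallskip
\emph{Case $b\in Y$, where $S=\{s\}$.} The probability is
$1=\beta_n+\rho^2+\tO(1/n)$.

\smallskip
We now sum over the configurations, which are of three kinds. Suppose first
that there is no surplus arc. By Lemma~\ref{L:tree}, the configuration has, up
to a factor $1+\tO(1/n)$, the same probability as under one ($i=1,2$) or two
($i=3$) independent copies of $\cT$. Averaging over the position of $b$ gives
$n\delta=\delta_X+\delta_Y+\tO(1/n)$, where
\[
\delta_X:=k\mu+\sum_{w\in X}g(h(w)),\qquad
\delta_Y:=(l-1)(\mu+\rho^2)-c^2\rho^2\xi ,
\]
and the term for a cluster that is not revealed is omitted. If $k+l=1$, only
the first case occurs; then $n\delta=\tO(\xi)$ and the error is $\tO(\xi/n)$.
By \eqref{gw}, such a configuration has probability $O(\xi)$, and those with
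$k+l\ge2$ have total probability $\tO(\xi^2)$. So all these errors contribute
$\tO(\xi^2/n^2)$ to $D_i$.

Suppose next that there is exactly one surplus arc and $S\ne\{s\}$. Then every
vertex of $Y$ has out-degree one inside $Y$. So $Y$ consists of a tree directed
towards $s$ and an arc from $s$ to a vertex $w$, both uniquely determined. We
have $h(w)\ge2$, since there are no cycles of length two. Adding this arc
multiplies the probability of the labelled tree by $x/q=(1+\tO(1/n))c/n$. Here
$|S|=h(w)+1$, so $\delta=g(h(w))+\tO(1/n)$. The errors again contribute
$\tO(\xi^2/n^2)$.

Every other configuration has $k+l\ge2$. Either it has one surplus arc and
$S=\{s\}$, in which case $\delta=\tO(1/n)$, or it has at least two surplus
arcs. By Lemma~\ref{L:tree} and \eqref{gw}, these configurations contribute
$\tO(\xi^2/n^2)$.

Consequently, up to errors $\tO(\xi^2/n)$, we have $nD_1=\Delta_1$,
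$nD_2=\Delta_2$ and $nD_3=\xi(\Delta_1+\Delta_2)$, where by \eqref{gw}
\begin{align*}
\Delta_1&=\xi\Bigl(\frac\mu{1-d}+\sum_{h\ge1}d^hg(h)\Bigr),\\
\Delta_2&=\xi\Bigl(\frac{d(\mu+\rho^2)}{1-d}-c^2\rho^2\xi
+c\sum_{h\ge2}d^hg(h)\Bigr).
\end{align*}
Since $\sum_{h\ge1}d^hg(h)=-\rho^2\xi d/((1-d)(1-d\xi))$ and $g(1)=-\rho^2\xi$,
\[
\Delta_1+\Delta_2=c\xi^2\rho^2
\Bigl(\frac{3+d}{(1-d)^2}-\frac{\xi+d}{(1-d)(1-d\xi)}-c\rho\Bigr)
=c\xi^2\rho^3\Lambda_+(c).
\]
The last step uses $(1+d)(1-d\xi)-(\xi+d)(1-d)=\rho(1+d^2)$. By \eqref{split},
$n\Gamma=\rho(\Delta_1+\Delta_2)+\tO(\xi^2/n)$. This proves (iii), because
$1/\rho=\tO(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ranges}(iv)]
We make the argument of \cite[Section 4]{AJL1} uniform in $p$, and keep one
more term. As there, a vertex set is an \emph{inset} if no arc leaves it and an
\emph{outset} if no arc enters it. Since $q\le y^2$, for given sets $I$ and $O$
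of bounded size,
\begin{equation}\label{io}
\P(I\text{ is an inset and }O\text{ is an outset})=O\bigl(y^{(|I|+|O|)n}\bigr).
\end{equation}
The probability that some inset or outset has size between $3$ and $n-3$ is at
most
\[
2\sum_{3\le k\le n/2}n^ky^{k(n-k)}=O(n^3y^{3n}).
\]
Here we use $y^n\le e^{-\log^2n}$, and bound the terms with $k\ge7$ by
$(ny^{n/2})^k$. Outside this event, $A^c$ implies $|X_a|\le2$ or $|Y_s|\le2$,
and $B^c$ implies $|X_s|\le2$ or $|Y_b|\le2$. In particular,
\begin{equation}\label{betadense}
2y^{n-1}-y^{2n-3}\le\beta_n\le2y^{n-1}+2nxy^{2n-4}+O(n^3y^{3n}).
\end{equation}

Consider the following subsets of $A^c\cap B^c$:
\begin{align*}
\cF_1&:=\{X_a\cup X_s=\{a,s\},\ a\notto s\},&
\cF_3&:=\{X_a=\{a\},\ Y_b=\{b\}\},\\
\cF_2&:=\{Y_b\cup Y_s=\{b,s\},\ s\notto b\},&
\cF_4&:=\{s\text{ is isolated}\}.
\end{align*}
They cover $A^c\cap B^c$ up to probability $O(n^3y^{3n})$. Indeed, if
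$|X_a|,|X_s|\le2$, then $X_a\cup X_s$ is an inset of size at most $4$, so we
may assume that it has size $2$. The case $|Y_s|,|Y_b|\le2$ is symmetric. In
the two mixed cases, \eqref{io} lets us assume that both clusters are
singletons. The events $\cF_1,\cF_2,\cF_3$ each have probability $y^{2n-3}$,
and $\P(\cF_4)=q^{n-1}$. By \eqref{io}, all pairwise intersections have
probability $O(y^{3n})$. Hence
\begin{equation}\label{jointdense}
\P(A^c\cap B^c)=3y^{2n-3}+q^{n-1}+O(n^3y^{3n}).
\end{equation}
Now (iv) follows from \eqref{betadense} and $3-4y=2p-1$.
\end{proof}

The function $\log(q/y^3)$ is concave in $x$, vanishes at $x=0$ and is positive
at $x=3/8$. It is therefore $\Omega(x)$ on $[0,3/8]$, and
\begin{equation}\label{qdom}
n^3y^{3n}=o(q^{n-1})\qquad\text{if }c\ge\log^2n\text{ and }p\le3/4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose first that $c\le\log^2n$. By Theorem~\ref{T:ranges}(i)--(iii), outside
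intervals of length $\tO(1/n)$ around $c_1$ and $c_2$, the covariance is
negative for $c<c_1$, positive for $c_1<c<c_2$ and negative for $c>c_2$. To see
that each of these intervals contains just one zero, we show that the
asymptotic formulas may be differentiated.

The probability of any event can be written as $\E\varphi(G(n,p))$ with
$0\le\varphi\le1$. Let $\omega_e$ be the edge indicators. The probability of
the event at $p+t$ is then
\[
\E\Bigl[\varphi(G(n,p))\prod_e\Bigl(1+t\,\frac{\omega_e-p}{pq}\Bigr)\Bigr].
\]
By Cauchy--Schwarz and orthogonality, the coefficient of $t^j$ has absolute
value at most $(n^2/(pq))^{j/2}$. For $c$ in a compact subset of $(0,\infty)$
and fixed $j$, the $j$th derivative with respect to $c$ is thus $O(n^{j/2})$.
By Leibniz' rule, the same bound holds for $\Gamma$.

On a small fixed neighbourhood of $c_1$ or $c_2$, write
$n^\alpha\Gamma_n(2c/n)=F(c)+\psi(c)$. Here $\alpha=3$ and
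$F=c^3\Lambda_-/(1-c)^5$ near $c_1$, while $\alpha=1$ and
$F=c\xi^2\rho^4\Lambda_+$ near $c_2$. We know that $\psi=\tO(1/n)$ and
$\psi^{(16)}=O(n^{11})$. On an interval of length $n^{-3/4}$ centred at $c$,
the Taylor polynomial of $\psi$ of degree $15$ differs from $\psi$ by $O(1/n)$,
and is therefore $\tO(1/n)$. Markov's inequality gives
$\psi'(c)=\tO(n^{-1/4})$. As $F'(c_i)\ne0$, there is exactly one zero near each
$c_i$, and it is simple.

Now let $c\ge\log^2n$. By Theorem~\ref{T:ranges}(iv),
\[
\Gamma/y^{2n-2}=3z-\bigl(1-(1-z^2)^{n-1}\bigr)+O(n^3y^n).
\]
If $p\le2/5$, then $z\le1/4$ and $nz\to\infty$, so
\[
1-(1-z^2)^{n-1}\ge\frac{(n-1)z^2}{1+(n-1)z^2}\ge(4-o(1))z .
\]
Since $n^3y^n=o(z)$, we get $\Gamma<0$. If $p\ge3/5$, then (iv) gives
$\Gamma>0$ directly. For $2/5\le p\le3/5$, \eqref{qdom} shows that
\[
\Gamma=(2p-1)y^{2n-3}+(1+o(1))q^{n-1}.
\]
Here $q/y^2\le15/16$. So every zero in this interval is exponentially close to
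$1/2$, and satisfies
\[
1-2p\sim2^{1-n}(4/3)^{2n-3}=\tfrac{27}{32}(8/9)^n .
\]
On $|p-1/2|\le n^{-2}$, the polynomial $\Gamma-(2p-1)y^{2n-3}$ has degree at
most $n^2$ and is $O(2^{-n})$. By Markov's inequality its derivative is
$O(n^62^{-n})$. Hence $\Gamma_n'(p)\sim2(3/4)^{2n-3}>0$ there, so the third
zero is unique and simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rel}]
The claim is equivalent to
\[
Q:=\tfrac43\,y\,\P(A^c\cap B^c)-\beta_n^2>0 .
\]
If $c\le\log^2n$, then $y\to1$, so it suffices to show that
$\Gamma\ge-o(\beta_n^2)$. This follows from Theorem~\ref{T:ranges}(i)--(iii),
since $\beta_n\to1$ in range (i) and $\beta_n\ge(1-o(1))\xi$ in range (iii).
If $c\ge\log^2n$ and $p\le3/4$, then \eqref{betadense}--\eqref{qdom} give
$Q\sim\frac43yq^{n-1}>0$.

Let $p\ge3/4$. For each $w\notin\{a,b,s\}$, consider the events
\[
\{X_a=\{a,w\},\ Y_b=\{b\}\}\qquad\text{and}\qquad
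\{X_a\cup X_s=\{a,s,w\},\ a\notto s\},
\]
and the two events obtained from them by reversing all arcs and interchanging
$a$ and $b$. All four imply $A^c\cap B^c$. The two displayed events have
probabilities $xy^{3n-7}$ and $y^{3(n-3)}y(1-y^2-x^2)=2xy^{3n-7}$. Any of these
$4(n-3)$ events, together with another of them or with one of
$\cF_1,\cF_2,\cF_3$, is either impossible or forces an inset and an outset of
total size at least $4$. By \eqref{io} and Bonferroni's inequality,
\[
\P(A^c\cap B^c)\ge3y^{2n-3}+6nxy^{3n-7}-O(y^{3n}).
\]
By \eqref{betadense}, $\beta_n^2\le4y^{2n-2}+8nxy^{3n-5}+O(y^{3n})$. Therefore
$Q\ge8nx^2y^{3n-6}-O(y^{3n})>0$.
\end{proof}

\section{Comparison with $\ggnm$}\label{S:gnm}

Let $N:=\binom n2$, and let $M\sim\operatorname{Bin}(N,p)$ be the number of
edges in $\ggnp$. Write $\tau^{(m)}$ for the probability of $A$, and
$\Gamma^{(m)}$ for the covariance of $A$ and $B$, in $\ggnm$. Conditioning on
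$M$ gives, as in \cite[Section 8]{AJL1},
\begin{equation}\label{anova}
\Gamma_n(p)=\E\,\Gamma^{(M)}+\Var\tau^{(M)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:gnm}]
Since $\vec G(n,N)=\vec G(n,1)$, we have $\Gamma^{(N)}>0$. Now fix $c$, and let
$\mathcal M:=\{m:|m-cn|\le n^{2/3}\}$. By the Chernoff bound,
$\P(M\notin\mathcal M)\le\exp(-\Omega(n^{1/3}))$. For $c=1/10$ and $c=4$,
Theorem~\ref{T:ranges} and \eqref{anova} give
$\E\,\Gamma^{(M)}\le-\Omega(n^{-3})$. So $\Gamma^{(m)}<0$ for some
$m\in\mathcal M$, which gives $m_1$ and $m_3$.

Let $c=3/4$ and $m\in\mathcal M$. Adding a random oriented edge to $\ggnm$, we
see that
\[
0\le\tau^{(m+1)}-\tau^{(m)}\le
\frac{\E_{\ggnm}[\,|X_a||Y_s|;\,A^c]}{2(N-m)} .
\]
On $A^c$, the product $|X_a||Y_s|$ is at most the number of pairs of disjoint
directed paths, one starting at $a$ and one ending at $s$. There are at most
$n^{i+j}$ candidates with lengths $i$ and $j$, and each is present with
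probability at most $(m/(2N))^{i+j}$. The expectation is therefore at most
$(1-m/(n-1))^{-2}=16+o(1)$. So $\tau^{(m)}$ is Lipschitz on $\mathcal M$ with
constant $(16+o(1))n^{-2}$. As $\Var M\sim3n/4$, it follows that
\[
\Var\tau^{(M)}\le(192+o(1))n^{-3}.
\]
On the other hand, Theorem~\ref{T:ranges}(i) gives
$n^3\Gamma\to432\cdot\frac{251}{256}>423$. By \eqref{anova},
$\E\,\Gamma^{(M)}=\Omega(n^{-3})$, so $\Gamma^{(m)}>0$ for some
$m\in\mathcal M$.
\end{proof}

\begin{problem}
Does the covariance in $\ggnm$ change sign exactly three times when $n$ is
large?
\end{problem}

\begin{problem}
Find the asymptotics of $\Gamma_n(p)$ in range (ii), and decide whether
$\Gamma_n$ has exactly three zeros in $(0,1]$ for every $n\ge27$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AJL1} S.~E. Alm, S. Janson and S. Linusson, Correlations for paths in
random orientations of $G(n,p)$ and $G(n,m)$. \emph{Random Structures
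Algorithms} \textbf{39} (2011), 486--506. Numbering as in arXiv:0906.0720,
version of June 2010.

\bibitem{AJL2} S.~E. Alm, S. Janson and S. Linusson, First critical probability
for a problem on random orientations in $G(n,p)$. \emph{Electron. J. Probab.}
\textbf{19} (2014), no.~69. arXiv:1304.2016.

\bibitem{AL} S.~E. Alm and S. Linusson, A counter-intuitive correlation in a
random tournament. \emph{Combin. Probab. Comput.} \textbf{20} (2011), 1--9.

\bibitem{Ball} F. Ball, A unified approach to the distribution of total size
and total area under the trajectory of infectives in epidemic models.
\emph{Adv. Appl. Probab.} \textbf{18} (1986), 289--310.

\bibitem{DNS} A. De, S. Nadimpalli and R.~A. Servedio, Quantitative correlation
inequalities via semigroup interpolation. arXiv:2012.12216.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}.
Wiley, New York, 2000.

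\bibitem{Karp} R.~M. Karp, The transitive closure of a random digraph.
\emph{Random Structures Algorithms} \textbf{1} (1990), 73--93.

\bibitem{LL} M. Leander and S. Linusson, Correlation of paths between distinct
vertices in a randomly oriented graph. \emph{Math. Scand.} \textbf{116} (2015),
287--300.

\bibitem{McD} C. McDiarmid, General percolation and random graphs.
\emph{Adv. Appl. Probab.} \textbf{13} (1981), 40--60.

\bibitem{PP} B. Pittel and D. Poole, Asymptotic distribution of the numbers of
vertices and arcs of the giant strong component in sparse random digraphs.
arXiv:1405.4022.

\bibitem{Tal} M. Talagrand, How much are increasing sets positively correlated?
\emph{Combinatorica} \textbf{16} (1996), 243--258.

\end{thebibliography}

\end{document}
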